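\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\PP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
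\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Atiyah algebras on moduli of torsors]{A Beilinson--Schechtman theorem for all Atiyah algebras on moduli of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H60, 14D23; Secondary: 14F10, 17B67}

\begin{abstract}
For a smooth affine group scheme with connected fibers on a family of reduced projective curves, generically semisimple and simply connected, we prove that every Atiyah algebra on the moduli stack of torsors is the direct image of a unique Ginzburg complex. The base is any noetherian scheme. This extends a theorem of Biswas--Mukhopadhyay--Wentworth from the parabolic determinant of cohomology over $\mathbb C$ to all line bundles, on the whole stack and in every characteristic. For parabolic bundles we also compute the Atiyah algebra in the directions in which the curve varies and acquires nodes.
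\end{abstract}

\maketitle

\section{Introduction}

The Atiyah algebra of a line bundle is the sheaf of its infinitesimal symmetries. On a moduli space of bundles over a curve, vector fields are given by cohomology on the curve, and one expects the same of Atiyah algebras. Beilinson--Schechtman \cite{BS} confirmed this for the determinant of cohomology of a vector bundle (see also \cite{ET}). Ginzburg \cite{Gi} introduced a complex, made from the dual Atiyah sequence and an invariant form, that plays the same role for principal bundles.

Biswas--Mukhopadhyay--Wentworth \cite[Theorem 1.1]{BMW} treated parabolic $G$-bundles on smooth complex curves, with $G$ simple and simply connected. Let $\phi:G\to\SL_r$ have Dynkin index $m_\phi$, and let $\Lc_\phi$ be the associated determinant of cohomology. On the regularly stable locus they proved
\begin{equation}\label{eq:BMW}
\tfrac1{m_\phi}\At(\Lc_\phi)\,\simeq\, R^1\pi_*\bigl({}^{par}\Sf^{-1}\bigr),
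\end{equation}
where ${}^{par}\Sf^\bullet$ is a parabolic Ginzburg complex and the Atiyah algebra is relative to the base of the family of curves. Their proof passes to a Galois cover and then to an associated vector bundle, so it divides both by the degree of the cover and by $m_\phi$. For $E_8$ every $m_\phi$ is a multiple of $60$, and \eqref{eq:BMW} cannot even be stated in characteristics $2$, $3$ and $5$.

The goal of this paper is to show that \emph{every} Atiyah algebra on the moduli stack comes from a Ginzburg complex, with no denominators. We first fix the notation. Let $S$ be a noetherian scheme. Let $\pi:X\to S$ be flat and projective, with reduced connected curves as geometric fibers, and with dualizing sheaf $\omega$. Let $\G$ be a smooth affine group scheme on $X$ with connected fibers and Lie algebra $\g$. We assume given an open set $U\subset X$, smooth over $S$ and dense in every fiber, such that
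\begin{equation}\label{eq:hyp}
\G|_U\text{ is semisimple, and its simply connected covering is \'etale.}
\end{equation}
Nothing more is assumed outside $U$. Thus the curves may have arbitrary singularities, and $\G$ may be parahoric, wildly ramified, or define level structures of any depth. Let $\M\subset\Bun_\G$ be the open substack whose fibers over $S$ are the components of the trivial torsor. If $\G|_U$ is simply connected, then $\M=\Bun_\G$ (Lemma \ref{lem:connected}). In general the other components are reached by replacing $\G$ with an inner form.

A \emph{level} is a function $k$ on the finite \'etale cover $\widetilde U\to U$ that parametrizes the simple factors of $\G$. It determines a Ginzburg extension of $\g$ by $\omega$ over $U$. A \emph{Ginzburg datum} of level $k$ is a prolongation
\[
0\lra\omega\lra\gh\lra\g\lra0
\]
of this extension to $X$ that is stable under gauge transformations (Definition \ref{def:datum}). Apart from the level, it is a local object at the points of $X\setminus U$. Twisting by a family of torsors $P$ gives a \emph{Ginzburg complex} $[\gh_P\to\B_P]$ in degrees $-1,0$, where $\B_P$ is the sheaf of lifts to $P$ of vector fields on the parameter space. We call an extension of the relative tangent sheaf by $\Oc$ an \emph{Atiyah extension}, so that an Atiyah algebra is an Atiyah extension with a bracket. Our main result is the following.

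\begin{theorem}\label{thm:main}
Let $\A$ be an Atiyah extension on $\M$ relative to $S$.
\begin{enumerate}
\item There are a unique Ginzburg datum $(k,\gh)$ and a unique isomorphism
\[
\A_P\,\simeq\, R^0\pi_*[\gh_P\to\B_P]
\]
natural in the family $P$. Every Ginzburg datum occurs.
\item The extension $\A$ admits the structure of an Atiyah algebra if and only if $dk=0$ in $\Omega_{\widetilde U/S}$. The bracket is then unique, and it is the one induced by the Ginzburg complex.
\item If $\A=\At_{\M/S}(\Lc)$ for a line bundle $\Lc$, then $k$ is the central charge of $\Lc$, that is, its degree on the lines of the affine Grassmannians at points of $U$.
\end{enumerate}
\end{theorem}

For constant reductive groups, hypothesis \eqref{eq:hyp} cannot be weakened (Remark \ref{rem:sharp}).

For parabolic bundles the data are explicit. Let $G$ be split, simple and simply connected. Let $x_1,\dots,x_n$ be disjoint sections of the smooth locus of $X$, with sum $D$, and let $\mathsf P_1,\dots,\mathsf P_n\subset G$ be standard parabolic subgroups. Take for $\G$ the group scheme of maps to $G$ that send $x_i$ into $\mathsf P_i$, and for $U$ the smooth locus of $X\setminus D$. Then $\M$ is the stack of all quasi-parabolic $G$-bundles. For $\lambda_i\in X^*(\mathsf P_i)\otimes\Oc(S)$ put
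\begin{equation}\label{eq:pardatum}
\gh_{k,\lambda}=\bigl\{(a,\eta)\in\g\oplus\omega(D)\ \big|\ \res_{x_i}\eta=\lambda_i(a(x_i))\text{ for all }i\bigr\},
\end{equation}
with the gauge action \eqref{eq:gauge} of level $k$. If the $\lambda_i$ are characters, let $\Lc(\lambda)$ be the tensor product of the line bundles attached to the $\mathsf P_i$-reductions by the characters $-\lambda_i$.

\begin{theorem}\label{thm:par}
Let $\Lc$ be a line bundle on $\Bun_G$ of central charge $k$.
\begin{enumerate}
\item The Ginzburg datum of $\At_{\M/S}(\Lc\otimes\Lc(\lambda))$ is $\gh_{k,\lambda}$.
\item If $X/S$ is smooth, the Atiyah algebras on $\M$ are classified, through \eqref{eq:pardatum}, by the module $\bigl(\mathbb Z\oplus\bigoplus_iX^*(\mathsf P_i)\bigr)\otimes\Oc(S)$.
\item Suppose that $S$ is smooth over a noetherian scheme $B$, and that $X/S$ is a family of nodal curves, versal at the nodes, with discriminant $\Delta$. Suppose that $k$ is constant and that $\Lc$ is trivialized along the trivial bundle. Then there is a natural isomorphism of Lie algebroids
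\[
\At_{\M/B}\bigl(\Lc\otimes\Lc(\lambda)\bigr)(-\log\Delta)_P\,\simeq\, R^0\pi_*[\Qf_P\to\B^{\log}_P],
\]
where $\Qf_P$ is the extension \eqref{eq:courant} of the parabolic Atiyah algebra of $P$ by $\omega$.
\end{enumerate}
\end{theorem}

In particular, these results apply to the line bundle of central charge one, which Faltings \cite{F2} constructed for smooth curves in all characteristics. We deduce \eqref{eq:BMW} in Section \ref{sec:det}.

Let us compare with other work. For a constant group on a smooth complex curve, the twisted cotangent bundle of the determinant is known to be the stack of connections. See Faltings \cite{F1}, and Ben-Zvi--Frenkel \cite{BF}, who allow level structures and varying curves. Over $\mathbb C$ and for smooth curves, Theorem \ref{thm:par} belongs to that circle of results. For vector bundles, Sun--Tsai \cite{ST} treat stable curves, Baier--Bolognesi--Martens--Pauly \cite{BBMP} treat positive characteristic with a few exceptions, and Ouaras \cite{Ou} treats complex parabolic bundles without a Galois cover. The new features here are the classification in Theorem \ref{thm:main} and the generality of the group scheme, the curve and the base.

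Our proof does not use the theorem of Beilinson--Schechtman. It rests on rational curves of Hecke modifications, which go back to Narasimhan--Ramanan \cite{NR}; the version attached to a highest root also appears in \cite{WW}. We show that such a curve is canonically the projectivization of a rank two piece of the Ginzburg extension. The Euler sequence of the curve then identifies an arbitrary Atiyah extension with a Ginzburg extension over $U$. Products of these curves dominate the moduli stacks with level structure, and this controls what happens outside $U$.

\section{Ginzburg complexes and their direct images}

\subsection{Basic definitions}

The stack $\Bun_\G$ is algebraic and locally of finite type \cite{HR}. It is smooth over $S$ with tangent complex $R\pi_*\ad\Pc[1]$, where $\Pc$ is the universal torsor. For the openness of $\M$ see \cite{Ro}. We often use that a fiberwise dense open subset of a smooth $S$-scheme is schematically dense after every base change \cite[IV, 11.10.10]{EGA}. Likewise $\Oc_X$ and $\omega$ are flat over $S$ with torsion-free fibers, so their sections are determined on any fiberwise dense open set.

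A \emph{family} is a smooth $S$-scheme $T$ with a torsor $P\in\M(T)$. We write $\pi:X_T\to T$ for the projection, $\T_T=\T_{T/S}$, $\G_P=\Aut(P)$ and $\ad P=\Lie\G_P$.

\begin{definition}[cf.\ \cite{BB}]
An \emph{Atiyah extension} on $\M$ assigns to each family an extension
\[
0\lra\Oc_T\lra\A_P\lra\T_T\lra0,
\]
and to each morphism of families $f:(T',P')\to(T,P)$ an isomorphism $\A_{P'}\simeq f^*\A_P\times_{f^*\T_T}\T_{T'}$, compatibly with composition. It is an \emph{Atiyah algebra} if the $\A_P$ are given Lie algebroid structures, compatible with these isomorphisms, for which $1\in\Oc_T$ is central.
\end{definition}

The next lemma is standard for parahoric groups on smooth curves \cite{He}.

\begin{lemma}\label{lem:connected}
Let $S$ be the spectrum of an algebraically closed field, and let $\G|_U$ be simply connected. Then every torsor is trivial outside a finite subset of $U$, and $\Bun_\G$ is connected.
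\end{lemma}

\begin{proof}
Over the function field of each component, $\G$ is quasi-split and a torsor $P$ is trivial \cite[8.6]{BoS}. By the big cell, the generic fibers of $P$ are rational varieties, so they satisfy weak approximation. By smoothness, $P$ has sections over the complete local rings at the points of $X\setminus U$. They form an open subset of the points of $P$ over the total rings of fractions. Hence some rational section is regular on $X\setminus U$. Thus $P$ lies in the image of a product of affine Grassmannians of simply connected groups, and these are connected.
\end{proof}

\subsection{Ginzburg data}

Let $G$ be a split semisimple group, with root vectors $e_\alpha$, coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$ and root subgroups $u_\alpha$. On its $i$-th simple factor let $\kappa_i$ be the invariant form for which the coroot of a long root has square $2$. With $r_\alpha=\kappa_i(h_\alpha,h_\alpha)/2\in\{1,2,3\}$ we have $\kappa_i(e_\alpha,e_{-\alpha})=r_\alpha$, and $\kappa_i(h_\alpha,\cdot)=r_\alpha\alpha$ on the Cartan subalgebra. So $\kappa_i$ is defined over $\mathbb Z$ as a pairing of $\Lie G^{sc}$ with $\Lie G^{ad}$, and $q_i(a)=\kappa_i(a,a)/2$ is an integral quadratic form on $\Lie G^{sc}$.

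Let $P$ be a family and $k$ a level. \'Etale locally on $U_T$ there are isomorphisms $\G_P\simeq G$, and $\Lie G=\Lie G^{sc}$ there by \eqref{eq:hyp}. The level becomes a tuple $(k_i)$, and we put $\kappa=\sum k_i\kappa_i$ and $q=\sum k_iq_i$. The \emph{Ginzburg extension}
\[
0\lra\omega\lra\Sf_k(P)\lra\ad P\lra0
\]
on $U_T$ is glued from the sheaves $(\Lie G\otimes\Oc)\oplus\omega$, a change of isomorphism $g\in\Aut(G)$ acting by
\begin{equation}\label{eq:gauge}
g(a,\eta)=\bigl(ga,\ \eta-\kappa(a,g^{-1}dg)\bigr).
\end{equation}
Here $d$ is taken along the curve, and $g^{-1}dg$ has values in $\Lie G^{ad}$. For constant $\G$ this is the dual Atiyah sequence pulled back by $\kappa$, as in \cite{Gi,BMW}, up to the sign convention for the inclusion of $\ad P$.

We write $\Sf_k(\G)$ for the extension attached to the trivial torsor. A local section $\tau$ of $P$ identifies $\G$ with $\G_P$, and so gives an isomorphism $\tau_*:\Sf_k(\G)\to\Sf_k(P)$. In particular, local sections of $\G$ act on $\Sf_k(\G)$.

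\begin{definition}\label{def:datum}
A \emph{Ginzburg datum} is a level $k$, an extension $\gh$ of $\g$ by $\omega$ on $X$, and an identification $\gh|_U=\Sf_k(\G)$, subject to the following condition. For $T$ smooth over $S$, $Y$ \'etale over $X_T$ and $g\in\G(Y)$, the action of $g$ over $U$ extends to $\gh_Y$.
\end{definition}

We regard $\gh$ as a subsheaf of the direct image of $\Sf_k(\G)$, so Ginzburg data form a set. By \'etale descent, a datum can be twisted by any family $P$. The result is an extension $\gh_P$ of $\ad P$ by $\omega$ on $X_T$ that prolongs $\Sf_k(P)$ and commutes with pullback of families.

\subsection{Direct images}\label{sec:direct}

Let $\B_P$ be the sheaf of invariant vector fields on $P$ whose image in $X\times_ST$ is $(0,v)$ with $v\in\pi^{-1}\T_T$. It is an extension of $\pi^{-1}\T_T$ by $\ad P$. In a trivialization of $P$ we write its sections as operators $v+c$ with $c\in\g$; gauge transformations act on these by conjugation.

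Let $\Sf$ be any extension of $\ad\Pc$ by $\omega$ on $X\times_S\M$, and let $\delta:\Sf_P\to\ad P\subset\B_P$ be the projection. The complex $[\Sf_P\to\B_P]$ has cohomology sheaves $\omega$ and $\pi^{-1}\T_T$. Therefore
\[
\A(\Sf)_P=R^0\pi_*[\Sf_P\to\B_P]
\]
is an extension of $\T_T$ by $R^1\pi_*\omega=\Oc_T$. The complexes in \cite{Gi,BMW} have a further term $\Oc$ in degree $-2$. It does not change $R^0\pi_*$, since exact forms have no residues.

We need a concrete description. \'Etale locally on $T$, choose a union $E\subset U_T$ of disjoint sections meeting every component of every fiber. Then $X_T\setminus E$ is affine over $T$. A \emph{Laurent section} is a section on the formal neighborhood of $E$ with poles along $E$. Computing cohomology by polar parts, we find that $\A(\Sf)_P$ consists of classes of pairs
\begin{equation}\label{eq:pairs}
(b,\sigma),\qquad b+\delta\sigma\ \text{ regular along }E,
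\end{equation}
where $b\in\Gamma(X_T\setminus E,\B_P)$ lifts a vector field on $T$ and $\sigma$ is a Laurent section of $\Sf_P$. The relations are
\begin{equation}\label{eq:relations}
(0,\sigma)\sim0\ \text{ for regular }\sigma,\qquad(-\delta\sigma,\sigma)\sim0\ \text{ for }\sigma\in\Gamma(X_T\setminus E,\Sf_P).
\end{equation}
We fix the sign of the trace so that $(0,\eta)$ represents $\res_E\eta\in\Oc_T$.

A local splitting $v\mapsto(b_v,\sigma_v)$ consists of a connection on $P|_{X_T\setminus E}$ in the directions of $T$ and a Laurent section with coefficients in $\Omega_{T/S}$. Both can be pulled back along morphisms of families. Hence $\A(\Sf)$ is an Atiyah extension on $\M$.

\begin{proposition}\label{prop:duality}
The functor $\Sf\mapsto\A(\Sf)$ is an equivalence from extensions of $\ad\Pc$ by $\omega$ on $X\times_S\M$ to Atiyah extensions on $\M$. It respects Baer sums.
\end{proposition}

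\begin{proof}
By Serre duality, the cotangent complex of $\M/S$ is $\mathbb L=R\pi_*(\ad\Pc^\vee\otimes\omega)$. Let $T_\bullet$ be the nerve of a smooth atlas. The automorphism group and the group of isomorphism classes of extensions $\Sf$ are $H^i(T_\bullet,\mathbb L)$ for $i=0,1$. Every family factors \'etale locally through the atlas, so the corresponding groups for Atiyah extensions are $H^i(T_\bullet,\Omega_{T_\bullet/S})$.

The class of $\A(\Sf)$ is the composite
\[
\T_T\lra R\pi_*\ad P[1]\lra R\pi_*\omega[2]\lra\Oc_T[1]
\]
of the boundary maps of $\B_P$ and $\Sf_P$ with the trace. The first arrow is the Kodaira--Spencer map. So, up to sign, the functor induces on the groups above the canonical map $\mathbb L\to\Omega_{T_\bullet/S}$. Smooth descent for the cotangent complex says that this map induces isomorphisms on the cohomology of $T_\bullet$; see \cite{KP}.
\end{proof}

\subsection{The bracket}

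The following is the \v Cech form of the bracket of \cite{BS,Gi}.

\begin{lemma}\label{lem:bracket}
Suppose that the Lie algebroid $\B_P$ acts on the $\pi^{-1}\Oc_T$-module $\Sf_P$, that $\delta$ is equivariant, and that the action on $\omega$ is the Lie derivative. Suppose also that $\delta\sigma\cdot\sigma$ is an exact form for every Laurent section $\sigma$. Then
\begin{equation}\label{eq:bracket}
[(b,\sigma),(b',\sigma')]=\bigl([b,b'],\ b\cdot\sigma'-b'\cdot\sigma+\delta\sigma\cdot\sigma'\bigr)
\end{equation}
makes $\A(\Sf)_P$ an Atiyah algebra.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the module of Laurent sections modulo forms of total residue zero. If $b$ lifts $v$, then $\res_E(b\cdot\eta)=v(\res_E\eta)$, so $b$ acts on $\Lambda$. The product $\delta\sigma\cdot\sigma'$ on $\Lambda$ is alternating by hypothesis. Sections of $\B_P$, and in particular the $\delta\sigma$, act on it by derivations. Hence $\Lambda$ is a Lie algebra, and \eqref{eq:bracket} is the bracket of a semidirect product.

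The map $(b,\sigma)\mapsto b+\delta\sigma$ is a homomorphism, so the pairs \eqref{eq:pairs} form a subalgebra. The relations \eqref{eq:relations} span an ideal in it, because
\[
[(b,\sigma),(0,\sigma')]=(0,(b+\delta\sigma)\cdot\sigma'),\qquad
[(b,\sigma),(-\delta\sigma',\sigma')]=(-\delta(b\cdot\sigma'),b\cdot\sigma').
\]
The first formula shows that $1$ is central, and the Leibniz rule is immediate from \eqref{eq:bracket}. Enlarging $E$ does not change the bracket. Two choices of $E$ can be compared locally with a third one disjoint from both, so the local brackets glue.
\end{proof}

\begin{corollary}\label{cor:bracket}
If $(k,\gh)$ is a Ginzburg datum with $dk=0$, then $\A(\gh_\Pc)$ is an Atiyah algebra on $\M$.
\end{corollary}

\begin{proof}
In a trivialization of $P$, the sheaf $\gh_P$ is pulled back from $X$. Let $v\in\T_T$ act by differentiating coefficients, and let $c\in\g$ act by the derivative of the gauge action. The latter preserves $\gh$: since $\G$ is smooth, $c$ is \'etale locally the derivative at $0$ of a family of gauge transformations parametrized by $T\times\mathbb A^1$. This defines an action of $\B_P$. Over $U$, formula \eqref{eq:gauge} gives $c\cdot(a,\eta)=([c,a],-\kappa(a,dc))$. For $\sigma=(a,\eta)$ we get $\delta\sigma\cdot\sigma=-\kappa(a,da)=-d(q(a))$, as $dk=0$. Thus Lemma \ref{lem:bracket} applies. By \eqref{eq:bracket}, the curvature of a splitting $(b_v,\sigma_v)$ commutes with pullback of families, and hence so does the bracket.
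\end{proof}

\section{Hecke lines and the level of an extension}

\subsection{Root lines}

Let $G$ be split semisimple, and let $\theta$ be the highest root of one simple factor. Put $e=e_\theta$. Let $Q$ be the parabolic subgroup whose roots satisfy $\langle\beta,\theta^\vee\rangle\ge0$. It normalizes $u_\theta$ and acts on it through a character $\chi$. Recall that $|\langle\beta,\theta^\vee\rangle|\le1$ for all roots $\beta\ne\pm\theta$.

The schemes $\coprod_\theta G/Q$ descend to a smooth projective morphism $f:F(P)\to U_T$, with Stein factorization $\widetilde U_T$. The translates of $e$ span a line subbundle $\ell\subset f^*\ad P$. We call the points of $F(P)$ \emph{root lines}.

\begin{lemma}\label{lem:weyl}
The natural map $\ad P^\vee\to f_*\ell^\vee$ is an isomorphism. Consequently, restriction to $\ell$ is fully faithful on extensions of $\ad P$ by $\omega$ over $U_T$.
\end{lemma}

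\begin{proof}
By \eqref{eq:hyp} we may take $G$ simple and simply connected over $\mathbb Z$. The $G$-submodule of $\Lie G$ generated by $e$ contains all long root vectors. For a short root $\beta$, choose a long root $\alpha$ with $\langle\beta,\alpha^\vee\rangle=1$. Then $2\alpha-\beta$ is not a root, so $[e_{\beta-\alpha},e_\alpha]=\pm e_\beta$. The submodule therefore contains all root vectors and all coroots, and it equals $\Lie G$. Thus $\Lie G$ is the Weyl module of highest weight $\theta$. Its dual is $H^0(G/Q,\ell^\vee)$ over every ring \cite[II.8]{Ja}.

The splittings of an extension form a torsor under $\ad P^\vee\otimes\omega$. By the first assertion, this torsor is the direct image of the torsor of splittings over $\ell$. This gives full faithfulness.
\end{proof}

\subsection{Hecke lines}\label{sec:hecke}

Let $(T,P)$ be a family, $x:T\to U$ an $S$-morphism, and $\ell\subset x^*\ad P$ a root line. The preimage $V$ of $\ell$ in $x^*\Sf_1(P)$ is a rank two bundle
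\begin{equation}\label{eq:V}
0\lra x^*\omega\lra V\lra\ell\lra0.
\end{equation}
Let $H\to T$ be the bundle of lines in $V$. Its \emph{origin} is the section $o$ given by $x^*\omega$.

\'Etale locally, write $T=\Spec R$ and choose a coordinate $t$ along $x$. Choose also an isomorphism $\G_P\simeq G$ over $R[[t]]$ that takes the root line to the base point of $G/Q$. Let $s$ be the coordinate on $H$ whose value at the line through $(se,-dt)$ is $s$. The modifications of $P$ at $x$ are classified by the affine Grassmannian $\Gr=G((t))/G[[t]]$; see \cite{BL}. Let $\varphi:\SL_2\to G$ be the homomorphism attached to $\theta$, and put
\begin{equation}\label{eq:frames}
g_0=\varphi\begin{pmatrix}1&s/t\\0&1\end{pmatrix},\qquad
g_\infty=\varphi\begin{pmatrix}0&1/t\\-t&1/s\end{pmatrix},\qquad
\gamma=\varphi\begin{pmatrix}s&0\\-t&1/s\end{pmatrix}.
\end{equation}
We have $g_\infty=g_0\gamma$, and $\gamma$ is regular in $t$. So $g_0$ and $g_\infty$ define a map $H\to\Gr$.

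\begin{proposition}\label{prop:hecke}
The resulting modification of $P$ does not depend on the choices. It therefore defines a family $P_H$ over $H$, identified with $P$ away from $x$ and along $o$.
\end{proposition}

\begin{proof}
Since $\Gr$ is separated, it suffices to compare the maps on a fiberwise dense open subset of the chart $s\neq\infty$. The class of $u_\theta(y)$ in $\Gr$ depends only on the polar part of $y$. So replacing $t$ by $ct$, with $c$ a unit, multiplies $s$ by $c(0)$ both on $H$ and in $\Gr$.

Two isomorphisms $\G_P\simeq G$ differ by some $g\in\Aut(G)(R[[t]])$ with $g(0)$ normalizing $Q$. We must check that $H\to\Gr$ is $g$-equivariant, where $g$ acts on $H$ by \eqref{eq:gauge} with $k=1$. By the big cell decomposition, $g$ is locally a product of elements of the following three kinds, with $c\in R[[t]]$.

\emph{(a) An element of the image of $Q$ in $G^{ad}$, or a pinned automorphism fixing $\theta$.} Here $g$ acts on $u_\theta$ by a unit $\chi(g)$, and $\kappa(e,g^{-1}dg)=0$. On both sides $s$ is multiplied by $\chi(g)(0)$.

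\emph{(b) $g=u_\beta(tc)$ with $\langle\beta,\theta^\vee\rangle=-1$.} This acts trivially on $V$. By the commutator formula, $u_\theta(-s/t)\,g\,u_\theta(s/t)$ is a product of terms $u_{i\beta+j\theta}(C_{ij}(tc)^i(s/t)^j)$ with $i\ge1$, $j\ge0$ and $C_{ij}\in\mathbb Z$. These roots differ from $\theta$, so $2j-i\le1$, and hence $j\le i$. All the terms are therefore regular, and $g$ fixes the class of $g_0$.

\emph{(c) $g=u_{-\theta}(tc)$.} By \eqref{eq:gauge}, $g$ sends $(se,-dt)$ to $(se,-(1+c(0)s)dt)$. So it acts on $H$ by $s\mapsto s/(1+c(0)s)$. It acts in the same way in $\Gr$, because with $\rho=1+cs$,
\[
\begin{pmatrix}1&0\\tc&1\end{pmatrix}\begin{pmatrix}1&s/t\\0&1\end{pmatrix}
=\begin{pmatrix}1&s/(t\rho)\\0&1\end{pmatrix}\begin{pmatrix}\rho^{-1}&0\\tc&\rho\end{pmatrix}.\qedhere
\]
\end{proof}

We call $H$ the \emph{Hecke line} of $(P,x,\ell)$. Away from $x$ the torsor $P_H$ is constant along the fibers of $H\to T$. So a vector field $v\in\T_{H/T}$ has a canonical lift $b_v$ there. In the frame $g_i$ it reads
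\begin{equation}\label{eq:bv}
b_v=v+g_i^{-1}v(g_i);\qquad\text{in particular }\ b_{\partial_s}=\partial_s+e/t\ \text{ in the frame }g_0.
\end{equation}

\subsection{Covering by Hecke lines}

Let $Z\subset X$ be a relative effective Cartier divisor, possibly empty. Let $\M_Z$ be the stack of torsors in $\M$ with a section over $Z$. It is a torsor over $\M$ under the Weil restriction of $\G|_Z$, which is smooth with connected fibers. So $\M_Z$ is smooth over $S$ with geometrically irreducible fibers.

\begin{proposition}\label{prop:cover}
\'Etale locally on $S$ there are Hecke lines $H_1,\dots,H_N$ of the trivial torsor, at disjoint sections of $U\setminus Z$, such that the simultaneous modification
\[
\Psi:H_1\times_S\dots\times_SH_N\lra\M_Z
\]
is smooth along the origin. In particular, the image of the smooth locus of $\Psi$ is open and fiberwise dense.
\end{proposition}

\begin{proof}
Points of a smooth $S$-scheme over a separable closure of a residue field extend to sections \'etale locally, and smoothness is an open condition. So we may work over a separably closed field. The tangent space of $\M_Z$ at the trivial object is $H^1(X,\g(-Z))$, with dual $H^0(X,\g^\vee\otimes\omega(Z))$. By \eqref{eq:bv}, an element $\psi$ of the dual kills the tangent vector of the Hecke line at $(x,\ell)$ exactly when $\psi(x)$ kills $\ell$. If $\psi\neq0$, it is nonzero on $U$. By Lemma \ref{lem:weyl} it is then nonzero on some rational root line, whose base point $x$ avoids $Z$ and any given finite set. We can therefore add lines one at a time until their tangent vectors span.
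\end{proof}

\begin{corollary}\label{cor:rigid}
For $Y$ smooth over $S$, every function on $Y\times_S\M$ comes from $Y$. For $r>0$, every system of forms $\beta_P\in\Gamma(T,\Omega^r_{T/S})$ compatible with pullback of families is zero.
\end{corollary}

\begin{proof}
Take $Z=\emptyset$. On a product of projective lines, functions are constant and relative forms of positive degree vanish. So $\Psi^*$ kills $\beta$, and it kills the difference between a function and its value at the trivial torsor. On a smooth chart of $\M$ these then vanish on a fiberwise dense open set, hence everywhere.
\end{proof}

\subsection{The level of an extension}

For a $\PP^1$-bundle $H\to T$, the direct image of $\Omega_{H/T}$ is zero and its first higher direct image is $\Oc_T$. So an extension of $\T_{H/T}$ by $\Oc_H$ is determined, up to a unique isomorphism, by its \emph{degree} in $\Oc(T)$. We normalize the degree so that the relative Atiyah algebra of $\Oc(1)$ has degree one. This algebra is the Euler sequence
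\begin{equation}\label{eq:euler}
0\lra\Oc_H\lra V\otimes\Oc(1)\lra\T_{H/T}\lra0.
\end{equation}

\begin{proposition}\label{prop:level}
Let $\Sf$ be an extension of $\ad\Pc$ by $\omega$ on $U\times_S\M$. There are a unique level $k$ and a unique isomorphism of extensions $\Sf\simeq\Sf_k(\Pc)$. If $\Sf$ is given on all of $X\times_S\M$, then $k$ is the degree of $\A(\Sf)$ along Hecke lines.
\end{proposition}

\begin{proof}
Let $H$ be the Hecke line of $(P,x,\ell)$. Consider pairs $(v,\sigma)$, where $v\in\T_{H/T}$ and $\sigma$ is a polar part of $\Sf_{P_H}$ along $x$ such that $b_v+\delta\sigma$ is regular. Modulo polar parts of forms with residue zero, they form an extension $\A^x(\Sf)$ of $\T_{H/T}$ by $\Oc_H$, functorial in $\Sf$. If $\Sf$ is given on $X\times_S\M$, then \eqref{eq:pairs} identifies $\A^x(\Sf)$ with the preimage of $\T_{H/T}$ in $\A(\Sf)_{P_H}$.

By \eqref{eq:bv}, along the origin the pairs over $\partial_s$ are those with $\delta\sigma=-e/t$, and each has a unique representative with a simple pole. Since $x^*\Oc(x)=x^*\omega^{-1}$, this gives a canonical isomorphism
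\begin{equation}\label{eq:origin}
o^*\A^x(\Sf)\,\simeq\,\Sf|_\ell\otimes x^*\omega^{-1},
\end{equation}
which is the identity on $\Oc_T$ and sends $\partial_s$ to $-e\otimes\partial_t$ on the quotients. On the other hand, the restriction of \eqref{eq:euler} to $o$ is \eqref{eq:V} tensored with $x^*\omega^{-1}$. There too $\partial_s$ corresponds to $-e\otimes\partial_t$, since it is the map $-dt\mapsto e$.

\emph{Existence.} The degree $k$ of $\A^x(\Sf)$ is a function on the stack $F(\Pc)$ of triples $(P,x,\ell)$. This stack is a flag bundle over $\widetilde U\times_S\M$, so $k$ is a function on $\widetilde U$ by Corollary \ref{cor:rigid}. Now $\A^x(\Sf)$ is uniquely isomorphic to the pushout of \eqref{eq:euler} by $k$. Restricting to $o$, we obtain a canonical isomorphism of $\Sf|_\ell$ with the pushout of \eqref{eq:V} by $k$, which is $\Sf_k(\Pc)|_\ell$. By Lemma \ref{lem:weyl}, it comes from an isomorphism $\Sf\simeq\Sf_k(\Pc)$.

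\emph{Uniqueness.} An automorphism of $\Sf$ acts trivially on $\A^x(\Sf)$. By \eqref{eq:origin} it is trivial over $\ell$, so it is trivial by Lemma \ref{lem:weyl}. It remains to see that $\A^x(\Sf_k(\Pc))$ has degree $k$. On the chart $i\in\{0,\infty\}$ it is split by $\sigma_i(v)=(-g_i^{-1}v(g_i),0)$, written in the frame $g_i$. From \eqref{eq:frames} we get $d\gamma\,\gamma^{-1}=-s^{-1}e_{-\theta}\,dt$. Applying $\gamma$ by \eqref{eq:gauge}, we find that in the frame $g_0$, modulo regular sections,
\[
\sigma_\infty(\partial_s)=\bigl(-e/t,\ \kappa(e/t,d\gamma\,\gamma^{-1})\bigr)=\sigma_0(\partial_s)-\frac ks\,\frac{dt}t .
\]
So the two splittings differ by $-k(x)\,ds/s$. The connections on $\Oc(1)$ given by its two standard frames differ by $-ds/s$. Hence the degree is $k$.
\end{proof}

\section{Classification of Atiyah algebras}

\subsection{Locality}

We now show that the behavior of an extension outside $U$ is the same for all torsors.

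\begin{proposition}\label{prop:local}
Let $\Sf$ be an extension of $\ad\Pc$ by $\omega$ on $X\times_S\M$, identified with $\Sf_k(\Pc)$ over $U$. Let $\gh$ be its value at the trivial torsor. Then $(k,\gh)$ is a Ginzburg datum, and the identification extends to an isomorphism $\Sf\simeq\gh_\Pc$.
\end{proposition}

\begin{proof}
Let $(T,P)$ be a family, $Y\to X_T$ \'etale and $\tau\in P(Y)$. We must show that $\tau_*$ carries $\gh_Y$ into $\Sf_P|_Y$. For trivial $P$ this is the condition in Definition \ref{def:datum}, and for general $P$ it gives the isomorphism.

The claim is \'etale local on $S$. The set $X\setminus U$ is finite over $S$. By prime avoidance, we may assume that it lies in a relative effective Cartier divisor $Z$. The composite
\[
\gh_Y\xrightarrow{\ \tau_*\ }\Sf_P(\infty Z)\lra\Sf_P(\infty Z)/\Sf_P
\]
kills $\omega$ and takes values in $\omega(\infty Z)/\omega$. Identifying $\g_Y$ with $\ad P$ through $\tau$, we view it as a map
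\[
\ob(\tau):\ad P|_Y\lra\omega(\infty Z)/\omega .
\]
We have to prove that $\ob(\tau)=0$. Note that $\ob(\tau g)=\ob(\tau)$ whenever $g$ preserves $\gh_Y$.

\emph{Step 1. There is an $n$, independent of $T$ and $Y$, such that every $g\equiv1$ modulo $nZ$ preserves $\gh_Y$.} Cover $X$ by finitely many affine open sets $X'$ on which $Z$ has an equation $z$, and split $\gh$ on $X'$. Choose a connection $\nabla$ on the semisimple group scheme $\G$ over the affine scheme $X'\setminus Z$. It gives a second splitting there, in which \eqref{eq:gauge} holds with $\nabla$ in place of $d$. The two splittings differ by a form $\mu$ with values in $\g^\vee$. So, in the first splitting, $g$ sends $(a,\eta)$ to
\[
\bigl(\Ad_ga,\ \eta-\kappa(a,g^{-1}\nabla g)+\mu(a)-\mu(\Ad_ga)\bigr)=\bigl(\Ad_ga,\ \eta+(g^*\Theta)(a)\bigr).
\]
Here $\Theta$ is a fixed $\g^\vee$-valued one-form, relative to $S$, on the scheme $\G|_{X'\setminus Z}$, and $1^*\Theta=0$.

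Choose $m$ such that $z^m\Theta$ extends to a K\"ahler form $\Theta'$ on $\G|_{X'}$. Choose $m'$ such that the map $\Omega_{X'/S}\to\omega(\infty Z)$ lands in $z^{-m'}\omega$. If $g\equiv1$ modulo $z^n$, then $g^*\Theta'-1^*\Theta'$ is divisible by $z^{n-1}$. Hence $g^*\Theta$ is regular once $n>m+m'$.

\emph{Step 2.} Since $P$ is smooth over $X_T$, a section of $P$ over $nZ$ extends \'etale locally to a section $\tau$. By Step 1, $\ob(\tau)$ does not depend on the extension. So $\ob$ is a global section, on $\M_{nZ}$, of
\[
\pi_*\bigl(\ad\Pc^\vee\otimes\omega(\infty Z)/\omega\bigr),
\]
which is an increasing union of vector bundles. It vanishes at the trivial object by the definition of $\gh$. Take $\Psi$ as in Proposition \ref{prop:cover} for the divisor $nZ$. The family defined by $\Psi$ is trivial near $Z$, so these vector bundles are constant along $\prod H_i$. Therefore $\Psi^*\ob$ is constant, and it is zero because it vanishes at the origin. Thus $\ob$ vanishes on a fiberwise dense open substack, and hence everywhere.
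\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:duality}, $\A\simeq\A(\Sf)$ for some $\Sf$. By Propositions \ref{prop:level} and \ref{prop:local}, $\Sf\simeq\gh_\Pc$ for a Ginzburg datum. Suppose that $\gh_\Pc\simeq\gh'_\Pc$ for two data. By Proposition \ref{prop:level}, the levels agree and the isomorphism is the identity over $U$. Restricting to the trivial torsor gives $\gh=\gh'$, and the isomorphism is the identity. Every datum occurs by Section \ref{sec:direct}. This proves (1). Part (3) is the last assertion of Proposition \ref{prop:level}.

If $dk=0$, Corollary \ref{cor:bracket} provides a bracket. Two brackets differ by a compatible system of two-forms, so they agree by Corollary \ref{cor:rigid}. Conversely, suppose that $\A$ has a bracket. Let $T$ be affine and \'etale over the scheme of root lines of the trivial torsor, with Hecke line $H=\PP^1\times T$. Split $\A_{P_H}$ on the two standard charts, and let $\beta$ be the difference of the splittings, a one-form relative to $S$. The coefficient of $ds/s$ in $\beta$ is $-k$, so the part of $d\beta$ in $\Omega_{T/S}\wedge ds/s$ is $-dk\wedge ds/s$. But $d\beta$ is the difference of two curvature forms, each regular on its chart, and neither has such a part. Hence $dk=0$ on $T$. These $T$ form a smooth cover of $\widetilde U$, which proves (2).\qed

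\begin{remark}\label{rem:sharp}
Let $G$ be a connected reductive group over an algebraically closed field $K$, and let $X$ be smooth of positive genus. If $G$ violates \eqref{eq:hyp}, the cokernel of $\Lie G^{sc}\to\Lie G$ is the nonzero trivial module $\pi_1(G)\otimes K$. A functional on it and a global form on $X$ give a nonzero map $\ad\Pc\to\omega$. Proposition \ref{prop:duality} does not use \eqref{eq:hyp}, so every Atiyah extension then has nontrivial automorphisms. Thus Theorem \ref{thm:main}(1) fails for every such $G$.
\end{remark}

\section{Parabolic $G$-bundles}

We use the notation of Theorem \ref{thm:par}. The group scheme $\G$ is the dilatation of $G\times X$ along the $\mathsf P_i$. It is smooth and affine with connected fibers, and its torsors are the quasi-parabolic $G$-bundles \cite{MRR}.

\subsection{Levels and weights}

Let $j:U\to X$ be the inclusion. A Ginzburg datum is locally split, so it has the form $\{(a,\eta)\mid\eta\equiv\mu(a)\}$ for a unique linear map $\mu:\g\to j_*\omega_U/\omega$. Gauge invariance says that
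\begin{equation}\label{eq:mu}
\mu(\Ad_ga)\equiv\mu(a)-\kappa(a,g^{-1}dg).
\end{equation}
Taking for $g$ the universal point of the maximal torus, constant along the curve, shows that $\mu$ kills the root summands of $\g$. We will combine this with the identity
\begin{equation}\label{eq:sl2}
\Ad_{u_\alpha(1)}e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:par}(1)]
Suppose first that there are no marked points. By \eqref{eq:mu} and \eqref{eq:sl2}, $\mu$ kills all coroots, so $\mu=0$. By Theorem \ref{thm:main}, the datum of $\Lc$ is therefore $(\Lie G\otimes\Oc)\oplus\omega$ with level $k$.

In general, the Ginzburg complex of $\gh_{k,0}$ is a subcomplex of that of the underlying $G$-bundle, with the same cohomology sheaves. Hence the pullback of $\Lc$ to $\M$ has datum $\gh_{k,0}$.

Next, $\gh_{0,\lambda}$ is a datum because $\lambda_i$ is $\mathsf P_i$-invariant. Over $U$ its twist is $\ad P\oplus\omega$. A section $b$ of $\B_P$ near $D$ acts on $\Lc(\lambda)$, and $a\in\ad P$ acts by $-\sum\lambda_i(a(x_i))$. In the description \eqref{eq:pairs}, consider the map
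\[
(b,(a,\eta))\longmapsto b|_{\Lc(\lambda)}+\res_E\eta\ \in\ \At(\Lc(\lambda)).
\]
It kills the first relation in \eqref{eq:relations}. It sends the second to $\res_D\eta+\res_E\eta$, which is zero by the residue theorem. So it is a morphism of extensions, and $\Lc(\lambda)$ has datum $\gh_{0,\lambda}$. Finally, $\gh_{k,\lambda}$ is the Baer sum of $\gh_{k,0}$ and $\gh_{0,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}(2)]
For $k\in\Oc(S)$ and any $\lambda$, the sheaf \eqref{eq:pardatum} is gauge invariant because $g^{-1}dg$ is regular, and $dk=0$. Conversely, take any datum, and let $t$ be a local coordinate along $x_i$. For $\alpha>0$, apply \eqref{eq:mu} to $g=u_\alpha(1)$ and $a=te_{-\alpha}$. By \eqref{eq:sl2} we get $t\mu(h_\alpha)=0$. If $-\alpha$ is a root of $\mathsf P_i$, we may take $a=e_{-\alpha}$ and get $\mu(h_\alpha)=0$. Since $G$ is simply connected, it follows that $\mu(a)=\lambda_i(a(x_i))\,dt/t$ with $\lambda_i\in X^*(\mathsf P_i)\otimes\Oc(S)$. Now take $g=u_{-\theta}(t)$ and $a=e_\theta$. Then \eqref{eq:mu} reads $k\,dt\equiv0$, so $k$ is regular along $x_i$. Hence $k\in\Oc(X)=\Oc(S)$.
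\end{proof}

\subsection{Determinant of cohomology}\label{sec:det}

For $\phi:G\to\SL_r$, the line bundle $(\det R\pi_*\mathcal E_\phi)^{-1}$ of the associated vector bundle has central charge $m_\phi$ \cite{LS}. By Theorem \ref{thm:par}(1), its Atiyah algebra is the direct image of the Ginzburg complex of level $m_\phi$, over any base.

To recover \eqref{eq:BMW}, work over $\mathbb C$. Let $p:\widehat X\to X$ be the Galois cover used in \cite{BMW}, with group $\Gamma$, and let $\widehat P$ be the equivariant bundle corresponding to $P$. There $\Lc_\phi$ is the determinant of cohomology on $\widehat X$, and ${}^{par}\Sf^{-1}=p_*^\Gamma\Sf_1(\widehat P)$. The previous paragraph, applied to $\widehat X$, gives
\[
\tfrac1{m_\phi}\At(\Lc_\phi)\simeq R^0(\pi p)_*[\Sf_1(\widehat P)\to\B_{\widehat P}]\simeq R^0\pi_*[{}^{par}\Sf^{-1}\to\B_P].
\]
The second isomorphism comes from the inclusion of the $\Gamma$-invariants, which is the identity on $\T_T$ and an isomorphism on the first direct images of the dualizing sheaves. As in \cite{BMW}, $\Oc_T$ is embedded here by the trace of $\widehat X$, which is $|\Gamma|$ times that of $X$. On an \'etale chart of the regularly stable locus we have $\pi_*\ad P=0$ and $\T_T\simeq R^1\pi_*\ad P$. By the five lemma, the last term then maps isomorphically to $R^1\pi_*({}^{par}\Sf^{-1})$.

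\subsection{Variation of the curve}

Assume the hypotheses of Theorem \ref{thm:par}(3). Versality means that, \'etale locally, the nodes of a fiber have equations $yy'=z_m$, where the $z_m$ are part of a coordinate system of $S/B$. Any smooth family of curves qualifies. For a family $(T,P)$, let $\T_T^{\log}$ be the locally free sheaf of vector fields over $B$ tangent to the preimage of $\Delta$.

View $P$ as a $G$-bundle with reductions along the $x_i$. Let $\B_P^{\log}$ be the sheaf of invariant vector fields on it that are tangent to the reductions and lift a section of $\pi^{-1}\T_T^{\log}$. In a trivialization its sections are $\xi+a$, with $\xi$ a vector field on $X_T$ tangent to $D$ and $a\in\g$. It surjects onto $\pi^{-1}\T_T^{\log}$, since $z_m\partial_{z_m}$ lifts to $y\partial_y$. The kernel is the parabolic Atiyah algebra of $P$, where $\xi\in\omega^{-1}(-D)$.

We define an extension $\Qf_P$ of this kernel by $\omega$ by gluing the sheaves $\omega^{-1}(-D)\oplus\gh_{k,\lambda}$. A gauge transformation $g$, with $\vartheta=g^{-1}dg\in\Lie G\otimes\omega$, acts by
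\begin{equation}\label{eq:courant}
g(\xi,a,\eta)=\bigl(\xi,\ \Ad_g(a-\vartheta\xi),\ \eta-\kappa(a,\vartheta)+q(\vartheta)\xi\bigr).
\end{equation}
These are the transition functions of a transitive Courant algebroid (cf.\ \cite{Br}), written with $q$ so that no division by $2$ occurs. The identity $q(\vartheta+\vartheta')=q(\vartheta)+q(\vartheta')+\kappa(\vartheta,\vartheta')$ shows that \eqref{eq:courant} is an action. It preserves the residue condition, because $\vartheta$ is regular and $\xi$ vanishes on $D$.

The sheaf $\B_P^{\log}$ acts on $\Qf_P$ by transport of structure. Vector fields act by the Lie derivative, and $c\in\g$ sends $(\xi,a,\eta)$ to $(0,[c,a]-\xi(c),-\kappa(a,dc))$. For $\sigma=(\xi,a,\eta)$ and $\delta\sigma=\xi+a$, this gives
\[
\delta\sigma\cdot\sigma=d\bigl(\eta\xi-q(a)\bigr).
\]
Section \ref{sec:direct} and Lemma \ref{lem:bracket} describe the direct image and its bracket as before, with $\T_T^{\log}$ in place of $\T_T$. So
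\[
\A_P^{\log}=R^0\pi_*[\Qf_P\to\B_P^{\log}]
\]
is a Lie algebroid extension of $\T_T^{\log}$ by $\Oc_T$, compatible with pullback of families. The preimage of $\T_{T/S}$ in it is the Atiyah algebra of the datum $\gh_{k,\lambda}$. For the trivial bundle over $S$, the pairs $(\xi,(\xi',0,0))$ give a splitting that respects brackets.

We need one vanishing statement. The argument through affine Grassmannians is in the spirit of \cite{LS,F2}.

\begin{lemma}\label{lem:Ga}
Let $\N$ be an $\Oc$-torsor on $\M$. Every section of $\N$ along the trivial bundle extends uniquely to $\M$.
\end{lemma}

\begin{proof}
Uniqueness is Corollary \ref{cor:rigid}, so the question is \'etale local on $S$. Since $\M\to\Bun_G$ is a bundle of flag varieties, we may assume $\M=\Bun_G$.

First let $S=\Spec K$ with $K$ algebraically closed. For a finite set $\Sigma\subset U(K)$, let $\Gr_\Sigma$ be the product of the affine Grassmannians at $\Sigma$. It is exhausted by Schubert varieties through the base point. These are integral and projective, and they have $H^1(\Oc)=0$ by the rationality of their Demazure resolutions \cite{F2,PR}. On each of them the given section of $\N$ extends uniquely, compatibly with enlarging $\Sigma$. Let $A$ be the ring of rational functions on $X$ that are regular on $X\setminus U$. We obtain an element $\nu(P,\tau)\in\N_P$ for each $P\in\M(K)$ and $\tau\in P(A)$. Such $\tau$ exist by Lemma \ref{lem:connected}.

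For $g\in G(A)$ and $\Sigma$ large, $\nu(P,\tau g)-\nu(P,\tau)$ is a regular function on each Schubert variety. It is therefore a constant $c(g)$, and $c:G(A)\to K$ is a homomorphism. Since $\Spec A$ is a finite set, a translate of $g$ by an element of $G(K)$ lies in the big cell. As $G$ is simply connected, $G(A)$ is thus generated by root elements. These are commutators with elements of the maximal torus of $G(K)$. Hence $c=0$, and $\nu$ depends only on $P$.

Proposition \ref{prop:cover}, applied to $\G_P$, gives a smooth chart through $P$ that factors through a Schubert variety. On such a chart $\nu$ is regular. Fiber products of these charts over $\M$ are reduced, so $\nu$ descends to a section of $\N$. Thus $H^1(\M,\Oc)=0$. By induction on the length, the lemma holds over every Artin local ring with algebraically closed residue field.

For general $S$, take $\Psi$ as in Proposition \ref{prop:cover}, with smooth locus $W$. The given section extends uniquely to $\prod H_i$. Let $T\to\M$ be a smooth affine chart, and trivialize $\N$ on it. The extension gives a function $f$ on $W\times_\M T$, and we must show that $f$ comes from $T$. For $y\in S$ and $r\geq1$, the ring $\Oc_{S,y}/\mathfrak m_y^r$ has a faithfully flat Artin local extension with algebraically closed residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}. So $f$ comes from $T$ modulo every $\mathfrak m_y^r$. By Krull's theorem, $f$ satisfies the descent condition and descends to a fiberwise dense open subset of $T$. Near a point of $T$ over $y$, write $f=f'/h$ with $h$ a fiberwise nonzerodivisor. Then $f'\in(h)+\mathfrak m_y^r\Oc_T$ in the local ring for all $r$, so $f'\in(h)$. Hence $f$ is regular on $T$. The resulting sections on charts are compatible, by density.
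\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}(3)]
Form the Baer difference of $\A^{\log}$ and the logarithmic Atiyah algebra of $\Lc\otimes\Lc(\lambda)$. By part (1), it is canonically split over $\T_{T/S}$. Dividing by this splitting gives an extension of $\T_S^{\log}\otimes\Oc_\M$ by $\Oc_\M$. Along the trivial bundle both algebras are split, one as above and the other by the trivialization of the line bundle. Since $\T_S^{\log}$ is locally free, Lemma \ref{lem:Ga} extends the resulting splitting uniquely to $\M$. This gives the isomorphism of extensions.

The two brackets differ by a compatible system of logarithmic two-forms on $T/B$. The sheaf of such forms has a filtration with quotients
\[
\Omega^2_{T/S},\qquad\Omega^1_{T/S}\otimes\Omega^1_{S/B}(\log\Delta),\qquad\Oc_T\otimes\Omega^2_{S/B}(\log\Delta).
\]
By Corollary \ref{cor:rigid}, the system is pulled back from $S$. It vanishes along the trivial bundle, where both splittings respect brackets. Hence it is zero.
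\end{proof}

\end{document}
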